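\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\SRev}{\textsc{SRev}}
\newcommand{\BRev}{\textsc{BRev}}
\newcommand{\ERev}{\textsc{ERev}}
\newcommand{\Rest}{\textsc{Rest}}
\newcommand{\Fav}{\textsc{Fav}}
\newcommand{\Gap}{\textsc{Gap}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\title{A Sharp Threshold for Simple Mechanisms with Correlated Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a buyer's item values are independent, the better of selling separately and selling the grand bundle earns a constant fraction of the optimal revenue. When they are arbitrarily correlated, no finite menu guarantees any positive fraction. We locate the boundary between these two outcomes in terms of \emph{tail dependence}.

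Let $\chi(p)$ bound the probability that a buyer in the top $p$-fraction for one set of items is also in the top $p$-fraction for a disjoint set, and let $\kappa=\int_0^1\chi(p)\,dp/p$. If $\kappa$ is finite, the two simple mechanisms give an $O(1+\kappa)$-approximation for any number of items and any subadditive buyer. If $\kappa$ is infinite, the gap can be infinite for an additive buyer and two items. For items that come in several versions, we determine the worst-case optimal revenue of \emph{every} joint value distribution up to a universal constant, and the integral test becomes necessary and sufficient for each individual copula. We also give bounds for Gaussian copulas that are tight in each parameter, and an extension to multiple additive buyers.
\end{abstract}

\section{Introduction}
A seller with a catalogue of $n$ items would like to know whether price tags are good enough. He could price each item, or price the whole catalogue, or design a menu of lotteries that screens the buyer as finely as possible. How much does he give up by ignoring the last option?

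With one item he gives up nothing~\cite{Mye81}. With many items, Babaioff, Immorlica, Lucier and Weinberg~\cite{BILW} proved that he gives up only a constant factor, provided that the buyer is additive and her values are independent. Their theorem puts no restriction on the number of items or on the marginal distributions. Independence, however, is rarely exact. Income, taste and need all move several values together, and those authors asked which forms of correlation their result can tolerate. That is our question: \emph{what is it about correlation that defeats simple mechanisms?}

\subsection{A Buyer with Correlated Values}
We keep the marginals arbitrary and ask about the dependence alone. For an additive buyer the dependence is described by the \emph{copula}, the joint distribution of her ranks in the population, item by item.

\paragraph{Example One: An Infinite Gap~\cite{BCKW15,HN19}.} There is a distribution over two additive values for which the optimal revenue is infinite, while every finite menu has finite revenue. So some restriction is needed.

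\paragraph{Example Two: Strong Correlation.} Let the two values be increasing functions of two Gaussians with correlation $0.99$. One value predicts the other very well. Nevertheless, we show that selling separately earns a fixed fraction of the optimal revenue, whatever the two functions are.

\paragraph{Example Three: Zero Correlation.} Now replace the Gaussians by a bivariate Student $t$ vector with correlation $0$ and a thousand degrees of freedom. A modest sample will look independent. Yet we show that for suitable increasing functions the gap is infinite.

\medskip
The correlation coefficient is therefore the wrong measure. What separates the examples is the behavior of the buyers with the highest values. Among the top $p$-fraction for item one, the share who are also in the top $p$-fraction for item two tends to zero with $p$ in Example Two, and stays positive in Example Three.

\subsection{Our Results}
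\subsubsection{Main Result}
Call a distribution \emph{$\chi$-dependent} if this share is at most $\chi(p)$ for any two disjoint sets of items (Definition~\ref{def:chi}). Independent items are $\chi$-dependent with $\chi(p)=p$.

\bigskip\noindent\textbf{Main Result} (Informal). \emph{The better of selling separately and bundling is a constant-factor approximation on all $\chi$-dependent distributions if and only if}
\[
\kappa=\int_0^1\frac{\chi(p)}{p}\,dp<\infty .
\]

Below the threshold the factor is $O(1+\kappa)$, for any number of items and for subadditive as well as additive buyers. This covers negatively associated values, well-conditioned Gaussian copulas, and distributions whose entropy approximately factorizes. The linear dependence on $\kappa$ cannot be improved.

Allowing more complex mechanisms does not move the threshold. Below it, menus of bounded size earn a $1-\varepsilon$ fraction of the optimal revenue from an additive buyer. Above it, already with two items, finite menus guarantee no positive fraction.

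\paragraph{Brief Intuition.} A buyer whose value comes almost entirely from one item can misreport her other values at little cost. The seller therefore gains little from them, however informative they are. Complex menus can improve substantially on item prices only by collecting what the buyer would pay for everything \emph{except} her favorite item. We call the expectation of this amount $\Rest$. Split the items into two halves at random. Up to a constant, $\Rest$ is the expected value of the less valuable half. If bundling earns $1$, then each half is worth more than $x$ with probability at most $1/x$, and both are with probability at most $\chi(1/x)/x$. Integrating over $x$ gives $\kappa$.

\subsubsection{Additional Results}
The quantity $\Rest$ also gives a matching lower bound on every distribution. Suppose each item comes in several versions, such as sizes, and the buyer needs one particular version of each. Suppose also that each single version reveals nothing about her values. Let $\Rev^*$ be the supremum of the optimal revenue over all ways of attaching such versions to a given value distribution. For \emph{every} distribution of additive values (Theorem~\ref{thm:formula}),
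\[
\max\{\SRev,\Rest\}\ \le\ \Rev^*\ \le\ \bigl(\sqrt{\SRev}+\sqrt{\Rest}\bigr)^2 ,
\]
where $\SRev$ is the revenue from selling separately. The two sides differ by a factor of at most $4$. It follows that a copula has a bounded gap with respect to $\Rev^*$ if and only if each pair of items passes the integral test (Theorem~\ref{thm:copula}).

For a Gaussian copula with correlations at most $\rho$ in absolute value and top eigenvalue $\lambda$, the gap is $O((1+\ln\lambda)/(1-\rho))$. With respect to $\Rev^*$ this is tight in each parameter (Theorem~\ref{thm:gauss}). Finally, the formula for $\Rev^*$ and the approximation guarantees extend to any number of independent additive buyers (Theorem~\ref{thm:many}).

\section{Related Work}
\subsection{Prior Work}
The comparison of simple and optimal mechanisms for an additive buyer began with Hart and Nisan~\cite{HN17} and Li and Yao~\cite{LY13}. The constant factor of~\cite{BILW} was extended to a subadditive buyer in~\cite{RW15} and to multiple buyers in~\cite{Yao15,CDW16,CZ17}, in each case with independent items.

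Positive results for correlated items have concerned particular models. Common base values and linear correlations are treated in~\cite{CMS15,BDHS15}, and smoothed instances in~\cite{PSW19}. Closest to this paper are the results on Markov random fields of weighted degree $\Delta$: Cai and Oikonomou~\cite{CO21} obtain a factor $e^{O(\Delta)}$, and Livanos, Patton and Singla~\cite{LPS24} improve it to $O(1+\Delta)$. A finite $\Delta$ means that conditioning on the other items changes the probability of any event about one item by a bounded factor. This fails for continuous values under every Gaussian copula other than the independent one.

Several ingredients are borrowed. Separating the favorite item from the others goes back to~\cite{CMS15,HN17,CDW16}. Lemma~\ref{lem:one} is a form of the price-discounting argument of~\cite{BBHM05,RW15}, and is very close to the approximate marginal mechanism lemma of~\cite{LPS24}. The lotteries in Lemma~\ref{lem:ladder} follow the layered design of~\cite{HN19}; the new feature is that they work inside a cone that narrows at a prescribed rate. The versions in Section~\ref{sec:formula} are shares of a secret, as in~\cite{Sha79}. Tail dependence is a classical notion in statistics~\cite{Sib60,EMS02}.

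\subsection{Recent Work and Open Directions}
For independent additive values the constant has recently been lowered to $3$ by Giannakopoulos and Hahn~\cite{GH26} and to $1+\pi^2/6$ by Huang~\cite{Hua26}. Our constants are larger, and we have not optimized them.

Our results have two limits. First, without versions the threshold is exact for classes defined by $\chi$, but not for each copula. We leave open the individual copulas whose tail dependence tends to zero too slowly to be integrable. Second, a particular distribution may admit simple mechanisms for other reasons. For instance, the guarantees of~\cite{BDHS15,LPS24} are not special cases of Theorem~\ref{thm:main}.

\section{Preliminaries}
Until Section~\ref{sec:many} there is one risk-neutral buyer with quasi-linear utility. Her valuation $v:2^{[n]}\to\mathbb{R}_{\ge0}$ is drawn from a Borel distribution $D$. It is monotone and subadditive, with $v(\emptyset)=0$, and we write $v_i=v(\{i\})$. A mechanism assigns to each type a lottery over outcomes and a price. It must be truthful and individually rational. We use the following notation, and drop the argument $D$ when it is clear.
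\begin{itemize}
\item $\rev(X)=\sup_{p\ge0}p\Pr[X\ge p]$, for a nonnegative random variable $X$.
\item $\Rev(D)$: the supremum of the expected revenue over all mechanisms.
\item $\SRev(D)$: the supremum over item pricings. For an additive buyer it equals $\sum_i\rev(v_i)$.
\item $\BRev(D)=\rev(v([n]))$: the revenue from the grand bundle.
\item $\rest(v)=\min_i v([n]\setminus\{i\})$ and $\Rest(D)=\E[\rest(v)]$. The first minimizer $i^*$ is the \emph{favorite}. For an additive buyer, $\rest(v)=\sum_iv_i-\max_iv_i$.
\end{itemize}
We assume $0<\SRev<\infty$. A menu with $s$ options earns at most $s\cdot\BRev$, since an option with price $p$ is bought only if $v([n])\ge p$. A union bound gives $\BRev\le n\sum_i\rev(v_i)$.

An event is \emph{increasing on $A\subseteq[n]$} if it is determined by the numbers $(v(S))_{S\subseteq A}$ and continues to hold when they are increased.

\begin{definition}\label{def:chi}
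A \emph{tail profile} is a nondecreasing function $\chi:(0,1]\to[0,1]$ with $\chi(1)=1$. Put $\kappa(\chi)=\int_0^1\chi(p)\,dp/p$. The distribution $D$ is \emph{$\chi$-dependent} if
\[
\Pr[E\cap F]\le p\,\chi(p)
\]
whenever $[n]=A\sqcup B$, the event $E$ is increasing on $A$, the event $F$ is increasing on $B$, and both have probability at most $p$.
\end{definition}

The following examples are verified in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:examples}
Let $(z_1,\dots,z_n)\sim\mu$ be signals such that each $v(S)$ is a function of $(z_i)_{i\in S}$. In each case below, $D$ is $\chi$-dependent for a profile with the stated $\kappa$.
\begin{enumerate}
\item[(a)] The signals are independent, or they are negatively associated and $v$ is nondecreasing in them: $\kappa=1$.
\item[(b)] The signals are jointly Gaussian, and their covariance matrix has condition number $\gamma$: $\kappa=\gamma$.
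\item[(c)] For some $c\ge1$, all partitions $A\sqcup B$ and all laws $\nu$, we have $\KL(\nu_A\|\mu_A)+\KL(\nu_B\|\mu_B)\le(2-1/c)\KL(\nu\|\mu)$: $\kappa=2c-1$.
\end{enumerate}
\end{proposition}

\paragraph{Versions.} A \emph{labeling} of $D$ consists of a finite set $L$ of versions and a joint distribution of $(v,\ell)$, with $v\sim D$ and $\ell\in L^n$, in which each single $\ell_i$ is uniform and independent of $v$. The buyer's type is $(v,\ell)$. An outcome is a set of items, each in one version. The buyer's value for it is $v(S)$, where $S$ is the set of items $i$ that she receives in version $\ell_i$. Item prices and bundle prices, with the buyer choosing the versions, earn what they did before. Let $\Rev^*(D)$ be the supremum of the optimal revenue over all labelings. Taking $|L|=1$ shows that $\Rev\le\Rev^*$, so all our upper bounds apply to $\Rev$.

\section{The Favorite-Rest Decomposition}
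Nothing in this section assumes anything about $D$. The first lemma says that the seller can do little more than post a price for one item and collect the value of the others.

\begin{lemma}\label{lem:one}
Fix a labeling, a mechanism, an item $i$, a version $a$, and a set $T$ of types with $\ell_i=a$. Let $P$ be a type's payment, and let $y$ be her expected value for what she receives once item $i$ is removed. For every $\alpha>1$,
\[
\E[P\,\I_T]\le\alpha\cdot\rev(v_i\I_T)+\frac{\alpha}{\alpha-1}\,\E[y\,\I_T].
\]
\end{lemma}
\begin{proof}
Describe each option of the mechanism, including the empty option, by its price $P'$ and its probability $x'$ of delivering item $i$ in version $a$. Let $u(z)=\sup(zx'-P')$ over all options.

Take a type in $T$ with option $(x,P)$, and put $z=v_i$. By truthfulness and monotonicity her utility is at least $u(z)$. By subadditivity it is at most $zx+y-P$. So $P\le zx-u(z)+y$. Also $\alpha zx\le u(\alpha z)+P$ by the definition of $u$. Together these give
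\[
(\alpha-1)P\le u(\alpha z)-\alpha u(z)+\alpha y .
\]
The function $u$ is finite, nonnegative and convex, with slopes in $[0,1]$. Hence $u(z)=u(0)+\int(z-\theta)^+d\mu(\theta)$ for a measure $\mu$ on $[0,\infty)$ of mass at most $1$. Since $(\alpha z-\theta)^+-\alpha(z-\theta)^+\le(\alpha-1)\theta\,\I[\alpha z>\theta]$, we obtain
\begin{equation}\label{eq:pointwise}
P\le\int\theta\,\I[\alpha v_i>\theta]\,d\mu(\theta)+\frac{\alpha}{\alpha-1}\,y .
\end{equation}
Take expectations over $T$, and use $\theta\Pr[T,\ v_i>\theta/\alpha]\le\alpha\rev(v_i\I_T)$.
\end{proof}

\begin{lemma}[Favorite-Rest Decomposition]\label{lem:decomp}
For every $D$, $\Rev^*\le4\,\SRev+6\,\Rest$. For an additive buyer,
$\Rev^*\le(\sqrt{\SRev}+\sqrt{\Rest})^2\le2\,\SRev+2\,\Rest$.
\end{lemma}
\begin{proof}
Let $\Fav=\sum_i\rev(v_i\I[i^*=i])$. Apply Lemma~\ref{lem:one} to each set $T=\{i^*=i,\ \ell_i=a\}$. On this set $y\le\rest(v)$. Because $\ell_i$ is uniform and independent of $v$, we have $\rev(v_i\I_T)=\rev(v_i\I[i^*=i])/|L|$. Summing over $i$ and $a$,
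\[
\Rev^*\le\alpha\,\Fav+\frac{\alpha}{\alpha-1}\,\Rest .
\]
For an additive buyer $\Fav\le\SRev$, and we optimize over $\alpha$.

For a subadditive buyer take $\alpha=2$. It remains to show that $\Fav\le2\,\SRev+2\,\Rest$. Given numbers $p_i\ge0$, post the item prices $p_i/2$. A buyer with $i^*=i$ and $v_i\ge p_i$ obtains utility at least $p_i/2$. Either she buys item $i$ and pays at least $p_i/2$, or she gets this utility from other items, in which case $\rest(v)\ge p_i/2$. Thus $\sum_ip_i\Pr[i^*=i,\ v_i\ge p_i]\le2\,\SRev+2\,\Rest$.
\end{proof}

\begin{lemma}[Random Split]\label{lem:split}
Let $A$ be a uniformly random subset of $[n]$, and let $B$ be its complement. For every valuation $v$,
\[
\tfrac18\rest(v)\le\E_A[\min\{v(A),v(B)\}]\le\rest(v).
\]
\end{lemma}
\begin{proof}
The upper bound holds because one of the two sides misses $i^*$.

For the lower bound, let $S$ maximize $\min\{v(S),v([n]\setminus S)\}$, and let $b$ be the maximum. We claim that $\rest(v)\le2b$. This is clear if $v([n])\le b$. Otherwise let $i$ be the first index with $v(\{1,\dots,i\})>b$. The items before $i$ are worth at most $b$ by the choice of $i$. The items after $i$ are worth at most $b$ by the definition of $b$. Subadditivity proves the claim.

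The random set $A$ cuts each of $S$ and $[n]\setminus S$ into two parts. Condition on these two unordered cuts. By subadditivity, each has a part worth at least $b/2$. These two parts fall on opposite sides with probability $1/2$. So the expected minimum is at least $b/4$.
\end{proof}

\section{Main Result: Revenue Bounds for a Single Buyer}
\begin{theorem}\label{thm:main}
Let $\chi$ be a tail profile and let $\kappa=\kappa(\chi)$.
\begin{enumerate}
\item[(a)] If $\kappa<\infty$, then for every $n$ and every $\chi$-dependent $D$,
\[
\Rev\le\Rev^*\le4\,\SRev+48(1+\kappa)\,\BRev .
\]
For an additive buyer the right side improves to $2\,\SRev+16(1+\kappa)\,\BRev$.
\item[(b)] If $\kappa<\infty$, then for every $n$ and $\varepsilon>0$ there is a number $s=s(n,\varepsilon,\chi)$ such that every $\chi$-dependent additive $D$ on $n$ items has a menu of size at most $s$ that earns at least $(1-\varepsilon)\Rev$.
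\item[(c)] If $\kappa=\infty$, then some $\chi$-dependent additive $D$ on two items has $\SRev\le4$, $\BRev\le8$ and $\Rev=\infty$.
\end{enumerate}
\end{theorem}

We prove (a) and (c) here. Part (b), which extends a theorem of Babaioff, Gonczarowski and Nisan~\cite{BGN17} on independent items, is proved in Appendix~\ref{app:main}.

\subsection{Below the Threshold: $O(1+\kappa)\cdot\max\{\SRev,\BRev\}\ge\Rev$}
\begin{proposition}\label{prop:rest}
If $D$ is $\chi$-dependent, then $\Rest\le8(1+\kappa)\,\BRev$.
\end{proposition}
\begin{proof}
Let $r=\BRev$, and fix a partition $A\sqcup B$. The events $\{v(A)>x\}$ and $\{v(B)>x\}$ are increasing, and each has probability at most $r/x$. Substituting $p=r/x$,
\[
\E[\min\{v(A),v(B)\}]\le r+\int_r^\infty\frac rx\,\chi\Bigl(\frac rx\Bigr)dx=r(1+\kappa).
\]
Average over the partition and apply Lemma~\ref{lem:split}.
\end{proof}

Lemma~\ref{lem:decomp} and Proposition~\ref{prop:rest} give Theorem~\ref{thm:main}(a). The dependence on $\kappa$ is optimal, as the next statement shows. Its proof is in Appendix~\ref{app:main}.

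\begin{proposition}\label{prop:linear}
For all sufficiently large $\kappa$, there is an additive $D$ that is $\chi$-dependent for $\chi(p)=p^{1/\kappa}$ and has $\Rev=\Omega(\kappa)\cdot\max\{\SRev,\BRev\}$.
\end{proposition}

\subsection{Above the Threshold: $\Rev=\infty$ with Two Items}
At the $k$th scale of value for item two, only a fraction $\varepsilon_k$ of the buyers may also value item one highly. Since these buyers are rarer, we can make their value for item one larger by a factor $1/\varepsilon_k$ and still keep $\SRev$ bounded. Their value vectors then lie in a cone of width about $\varepsilon_k$. The next lemma shows that these cones leave enough room to screen whenever $\sum_k\varepsilon_k=\infty$.

\begin{lemma}\label{lem:ladder}
Let $1\ge\varepsilon_1\ge\varepsilon_2\ge\cdots$ be powers of $1/2$ with $\sum_k\varepsilon_k=\infty$, and let $M_k>0$ satisfy $M_{k+1}\ge4M_k$. There are numbers $y_k\in[1,2]$ and $h_k>0$ with $\sum_k\varepsilon_kh_k=\infty$, and a two-item mechanism with nonnegative prices, in which an additive buyer with values $(M_k/\varepsilon_k,\ M_ky_k)$ pays at least $M_kh_k$.
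\end{lemma}
\begin{proof}
Put $s_k=\sum_{l\le k}\varepsilon_l$, $N_k=\lceil\sqrt{s_k}\rceil$ and $g_k=\varepsilon_k/(4N_k^2)$. By the Abel--Dini theorem, $\sum_k\varepsilon_k/s_k$ diverges and $\sum_k\varepsilon_k/s_k^{3/2}$ converges. Therefore
\begin{equation}\label{eq:abel}
\sum_kg_k=\infty\qquad\text{and}\qquad\sum_kg_k/N_k<\infty .
\end{equation}

\emph{Rounds and heights.} A \emph{block} is a maximal interval of indices on which $(\varepsilon_k,N_k)$ is constant. Cut each block into \emph{rounds} of $N_k$ consecutive indices, where the last round may be shorter. Within a round, let $y_k$ run through $1,\ 1+1/N_k,\ 1+2/N_k,\dots$.

Define heights by $H_0=0$ and the following rule. If $k$ is not the first index of a round, then $H_k=H_{k-1}$. If it is, then $H_k=H_{k-1}+g_k$, with a further $2\varepsilon_k$ added when $k=1$ or $\varepsilon_k<\varepsilon_{k-1}$.

The heights are bounded. The terms $2\varepsilon_k$ total at most $4$. The first round of a block has a new value of $\varepsilon_k$ or of $N_k$, so these rounds contribute at most $\frac14\sum_{j\ge0}2^{-j}+\frac14\sum_{N\ge1}N^{-2}$. Every other round follows a complete round of the same block, and its increment equals the sum of $g_k/N_k$ over that complete round. These increments have a finite total by~\eqref{eq:abel}. Fix $H\ge1$ with $H_k\le H$ for all $k$.

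\emph{Lotteries.} Let $a_k=H_k-\varepsilon_ky_k^2/4$ and $b_k=y_k/2$. Both lie in $[0,H]$. Put $V(k,l)=a_l+b_l\varepsilon_ky_k$, so that $V(k,k)=H_k+\varepsilon_ky_k^2/4\ge g_k$. We claim that
\begin{equation}\label{eq:gain}
V(k,l)\le V(k,k)-g_k\qquad\text{for all }l<k.
\end{equation}
If $\varepsilon_l=\varepsilon_k$, then $V(k,k)-V(k,l)=H_k-H_l+\varepsilon_k(y_k-y_l)^2/4$. When $l$ is in an earlier round, $H_k-H_l\ge g_k$. When it is in the same round, the last term is at least $g_k$. If instead $\varepsilon_l>\varepsilon_k$, then $H_k\ge H_l+2\varepsilon_k+g_k$, while $V(k,l)\le H_l+2\varepsilon_k$. This proves~\eqref{eq:gain}.

\emph{Prices.} Option $k$ delivers the two items with probabilities $a_k/H$ and $b_k/H$. Its price is $M_kh_k$, where $h_k=g_k/(H\varepsilon_k)=1/(4HN_k^2)$. The prices are nondecreasing because $N_{k+1}\le2N_k$. They tend to infinity because $N_k\le k$, so every type has a best option.

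The $k$th buyer in the statement values lottery $l$ at $M_kV(k,l)/(H\varepsilon_k)$. By~\eqref{eq:gain}, her utility from option $k$ is at least her whole value for any earlier lottery, and it is nonnegative. She therefore has a best option with index at least $k$, and pays at least $M_kh_k$ for it. Finally, $\sum_k\varepsilon_kh_k=\sum_kg_k/H=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $\chi$ is nondecreasing and $\kappa=\infty$, the function $\chi$ is positive and $\sum_k\chi(4^{-k})=\infty$. Let $\varepsilon_k$ be the largest power of $1/2$ that is at most $\chi(4^{-k})$, and apply Lemma~\ref{lem:ladder} with $M_k=4^k$.

The buyer has \emph{level} $k\ge1$ with probability $4^{-k}$. With the remaining probability both values are zero. At level $k$ we set $v_2=4^ky_k$. We set $v_1=4^k/\varepsilon_k$ with conditional probability $\varepsilon_k$, and $v_1=0$ otherwise. Lemma~\ref{lem:ladder} gives $\Rev\ge\sum_k\varepsilon_kh_k=\infty$.

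Let $p_k=\frac43\cdot4^{-k}$ be the probability that the level is at least $k$. The probability that moreover $v_1>0$ is at most $\varepsilon_kp_k$. Hence $\rev(v_1)\le4/3$ and $\rev(v_2)\le8/3$. So $\SRev\le4$ and $\BRev\le8$.

It remains to check $\chi$-dependence. Let $E$ and $F$ be increasing on items one and two respectively, with probabilities at most $p<1$. Neither contains the value zero. Thus $E$ implies $v_1>0$. Up to a null set, $F$ is either empty or the event that the level is at least some $k$, with $p_k\le p$. In the second case $\Pr[E\cap F]\le\varepsilon_kp_k\le\chi(4^{-k})\,p\le\chi(p)\,p$.
\end{proof}

\section{Revenue Bounds for Every Distribution and Every Copula}\label{sec:formula}
\subsection{A Formula: $\Rev^*=\Theta(\SRev+\Rest)$}
\begin{theorem}\label{thm:formula}
For every distribution $D$ over additive valuations,
\[
\max\{\SRev,\Rest\}\le\Rev^*\le\bigl(\sqrt{\SRev}+\sqrt{\Rest}\bigr)^2 .
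\]
For every $D$ over subadditive valuations, $\max\{\SRev,\Rest/2\}\le\Rev^*\le4\,\SRev+6\,\Rest$.
\end{theorem}

The idea is to choose the versions so that any one of them reveals nothing, while any two reveal how much the buyer should pay. A buyer who lies then receives at most one item that she can use.

\begin{proof}
The upper bounds are Lemma~\ref{lem:decomp}, and $\SRev\le\Rev^*$ is immediate.

Suppose that the valuations are divided into finitely many classes. Take a prime $q$ larger than $n$ and than the number of classes, and name the classes by distinct elements of $\mathbb{Z}_q$. Let $k(v)$ be the class of $v$. Draw $a\in\mathbb{Z}_q$ uniformly and independently of $v$, and set
\[
\ell_i=a+k(v)\cdot i\pmod q .
\]
Each $\ell_i$ is uniform and independent of $v$, so this is a labeling. Call the pair $(a,k)$ a \emph{line}. Two distinct lines specify the same version for at most one item. Our menus have one option for each line, which delivers items in that line's versions.

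For an additive buyer, cap $\rest(v)$ at $H$ and round it down to a multiple of $\delta$. Call the result $\pi(v)$, and let the classes be the level sets of $\pi$. Each option delivers all items at the price $\pi$ of its class. The buyer's own line gives her utility $\sum_iv_i-\pi(v)\ge\max_iv_i$, and every other line gives at most $\max_iv_i$. The revenue is $\E[\pi(v)]$, which tends to $\Rest$ as $H\to\infty$ and $\delta\to0$.

For a subadditive buyer, let the class also record an item $t$ that maximizes $v_t$. The option delivers $\{t\}$ or $[n]\setminus\{t\}$ with equal probability, at price $\pi/2$. Her own line gives utility at least $v_t/2$. Any other line delivers at most one usable item, with probability $1/2$, and so gives at most $v_t/2$.
\end{proof}

So for every $D$, the ratio $\Rev^*/\max\{\SRev,\BRev\}$ is $\Theta(1+\Rest/\max\{\SRev,\BRev\})$, with constants that do not depend on $n$.

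\subsection{Which Copulas Have a Bounded Gap}
A \emph{copula} $C$ is the law of a vector $(Q_1,\dots,Q_n)$, with $n\ge2$, whose coordinates are uniform on $(0,1)$. An additive $D$ \emph{has copula $C$} if $v_i=f_i(Q_i)$ for some nonincreasing functions $f_i\ge0$. Let $\Gap(C)$ be the supremum of $\Rev/\max\{\SRev,\BRev\}$ over all such $D$, and define $\Gap^*(C)$ in the same way from $\Rev^*$. Put
\[
\chi_{ij}(p)=\frac{\Pr[Q_i\le p,\ Q_j\le p]}{p},\qquad
\kappa_{ij}=\int_0^1\chi_{ij}(p)\,\frac{dp}{p},\qquad
\kappa(C)=\max_{i\ne j}\kappa_{ij}.
\]

\begin{theorem}\label{thm:copula}
For every copula $C$,
\[
\tfrac14\bigl(1+\kappa(C)\bigr)\le\Gap^*(C)\le2+2(n-1)\bigl(1+\kappa(C)\bigr),
\]
and selling separately already achieves the upper bound. In particular, $\Gap^*(C)<\infty$ if and only if $\kappa(C)<\infty$. Moreover, if $\limsup_{p\to0}\chi_{ij}(p)>0$ for some $i\ne j$, then $\Gap(C)=\infty$.
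\end{theorem}
\begin{proof}
Integrating the tail shows that $\E[1/\max\{Q_i,Q_j\}]=1+\kappa_{ij}$. Let $r_i=\rev(v_i)$. The price $f_i(q)$ sells with probability at least $q$, so $v_i\le r_i/Q_i$. Therefore
\[
\Rest\le\sum_{i<j}\E[\min\{v_i,v_j\}]\le\sum_{i<j}(r_i+r_j)(1+\kappa_{ij})\le(n-1)\bigl(1+\kappa(C)\bigr)\SRev ,
\]
and Lemma~\ref{lem:decomp} gives the upper bound. For the lower bound, take $v_i=1/Q_i$ and $v_j=1/Q_j$, with all other values zero. Then $\SRev=2$, $\BRev\le4$ and $\Rest=1+\kappa_{ij}$, and Theorem~\ref{thm:formula} applies.

For the last claim, choose $c\in(0,1]$ and a sequence $p_k$ with $\chi_{ij}(p_k)\ge c$ and $p_{k+1}\le cp_k/4$. Apply Lemma~\ref{lem:ladder} with $\varepsilon_k=1$ and $M_k=1/p_k$. On $(p_{k+1},p_k]$ set $f_i=M_k$ and $f_j=M_ky_k$. Set both to zero above $p_1$, and let all other values be zero. Then $\SRev\le3$ and $\BRev\le6$. With probability at least $cp_k-2p_{k+1}\ge cp_k/2$, both $Q_i$ and $Q_j$ lie in $(p_{k+1},p_k]$. Hence $\Rev\ge\frac c2\sum_kh_k=\infty$.
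\end{proof}

Every Student $t$ copula with correlation above $-1$ has $\lim_{p\to0}\chi_{12}(p)>0$~\cite{EMS02}. This establishes Example Three. Example Two is a case of the next theorem.

\subsection{Gaussian Copulas}
Proposition~\ref{prop:examples}(b) is weak when a common factor affects all items, because the condition number is then of order $n$. For an additive buyer, the dependence on the top eigenvalue is only logarithmic. The proof is in Appendix~\ref{app:gauss}.

\begin{theorem}\label{thm:gauss}
Let $C$ be the copula of a Gaussian vector whose correlation matrix $\Sigma$ has largest eigenvalue $\lambda$ and satisfies $|\Sigma_{ij}|\le\rho<1$ for $i\ne j$. Every additive $D$ with copula $C$ has
\[
\Rest=O\Bigl(\frac{1+\ln\lambda}{1-\rho}\Bigr)\cdot\max\{\SRev,\BRev\},
\]
and hence $\Gap^*(C)=O((1+\ln\lambda)/(1-\rho))$. For two items with correlation $\rho\ge0$, we have $\Gap^*(C)=\Theta(1/(1-\rho))$. For $n$ items with all correlations equal to $1/2$, we have $\Gap^*(C)=\Theta(\log n)$.
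\end{theorem}

\section{Revenue Bounds for Multiple Buyers}\label{sec:many}
Now there are $m$ additive buyers, and buyer $j$ has value $v_{ij}$ for item $i$. Different buyers have independent types, including their versions. Each buyer's values may be correlated across items. There is one copy of each item. The quantities $\Rev$ and $\Rev^*$ range over Bayesian incentive compatible, interim individually rational mechanisms. We put $\SRev=\sum_ir_i$, where $r_i$ is the revenue of Myerson's auction for item $i$.

Let $\beta_{ij}=\max_{j'\ne j}v_{ij'}$, with an empty maximum equal to $0$. Let $s^j$ be the vector of buyer $j$'s surpluses $s_{ij}=(v_{ij}-\beta_{ij})^+$ in separate second-price auctions. Define
\[
\Rest=\sum_j\E[\rest(s^j)],\qquad
\ERev=\sum_j\E\Bigl[\rev\Bigl(\sum_is_{ij}\ \Big|\ \beta^j\Bigr)\Bigr].
\]
The second-price auctions earn at least $\ERev$ when each buyer is charged an optimal entry fee based on the other bids. This is the dominant-strategy mechanism of~\cite{Yao15}.

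\begin{theorem}\label{thm:many}
For any number of buyers, $\max\{\SRev,\Rest\}\le\Rev^*\le6\,\SRev+2\,\Rest$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} We use the regions of~\cite{CDW16}. Fix a labeling and a mechanism, and let $\pi_{ij}$ be the interim probability that buyer $j$ receives item $i$ in her own version. Draw an independent copy $v'$ of the value profile, and compute $\beta'$ from it. Call $i$ the favorite of buyer $j$ if $v_{ij}-\beta'_{ij}$ is positive and $i$ is its first maximizer.

Condition on $\beta'$. Apply Lemma~\ref{lem:one} with $\alpha=2$ to buyer $j$'s interim mechanism, once for each favorite and version. Use individual rationality for the types that have no favorite. Since $v_{ij}=\min\{v_{ij},\beta'_{ij}\}+(v_{ij}-\beta'_{ij})^+$, the total revenue is at most
\[
2\sum_{i,j}\E\bigl[\rev(v_{ij}\I[v_{ij}>\beta'_{ij}]\mid\beta'_{ij})\bigr]
+2\sum_{i,j}\E\bigl[\pi_{ij}\min\{v_{ij},\beta'_{ij}\}\bigr]+2\,\Rest .
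\]
Fix an item $i$. Its share of the first sum is at most $r_i$. Indeed, that amount is earned by offering the item to the strictly highest bidder at a price, no lower than the second bid, that depends on the other bids~\cite{Ron01}. The item is allocated at most once, so its share of the second sum is at most $\E[\min\{\max_jv_{ij},\max_jv'_{ij}\}]$. As $\Pr[\max_jv_{ij}>x]\le r_i/x$, this is at most $\int_0^\infty\min\{1,r_i/x\}^2dx=2r_i$.

\emph{Lower bound.} Clearly $\SRev\le\Rev^*$. Let $H$ be a multiple of $\delta$. Obtain $w^j$ from buyer $j$'s values by capping them at $H$ and rounding down to multiples of $\delta$. Label each buyer independently as in Theorem~\ref{thm:formula}, with $w^j$ as her class. Each buyer names a line, and thereby a vector $w^j$. Put $b_{ij}=\delta+\max_{j'\ne j}w_{ij'}$. Buyer $j$ receives $W_j=\{i:w_{ij}\ge b_{ij}\}$ in the versions of her line, and pays
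\[
\sum_{i\in W_j}b_{ij}+\rest\bigl((w^j-b^j)^+\bigr).
\]
The sets $W_j$ are disjoint. Naming her own line gives her utility
\[
\sum_{i\in W_j}(v_{ij}-w_{ij})+\max_i(w_{ij}-b_{ij})^+ .
\]
This is nonnegative, and is at least $v_{ij}-b_{ij}$ for every $i\in W_j$. Any other line delivers at most one usable item $i$, necessarily with $b_{ij}\le H$, and gives utility at most $(v_{ij}-b_{ij})^+$. If this is positive, then $i$ belongs to her truthful set $W_j$. So the mechanism is truthful. Letting $H\to\infty$ and $\delta\to0$, Fatou's lemma gives $\Rev^*\ge\Rest$.
\end{proof}

\begin{corollary}
If every buyer's distribution is $\chi$-dependent, then
\[
\Rev\le6\,\SRev+16\bigl(1+\kappa(\chi)\bigr)\ERev .
\]
If instead every buyer has a Gaussian copula as in Theorem~\ref{thm:gauss}, then
$\Rev=O\bigl(\frac{1+\ln\lambda}{1-\rho}\bigr)\cdot\max\{\SRev,\ERev\}$.
\end{corollary}
\begin{proof}
Condition on $\beta^j$. Each $s_{ij}$ is a nondecreasing function of $v_{ij}$, so $s^j$ inherits the hypothesis. Apply Proposition~\ref{prop:rest} or Theorem~\ref{thm:gauss} to $s^j$, and sum over $j$. In the Gaussian case we also use $\sum_j\E[\rev(s_{ij}\mid\beta_{ij})]\le r_i$, which follows from the bound on the first sum above.
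\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:examples}}\label{app:examples}
Let $E$ and $F$ be as in Definition~\ref{def:chi}. In case (a), $\Pr[E\cap F]\le p^2$ by the definition of independence or of negative association.

For (b) we use Gaussian hypercontractivity~\cite{OD14}. If $X$ and $Y$ are jointly Gaussian vectors whose canonical correlations are all at most $\rho$, then
\begin{equation}\label{eq:hyper}
\Pr[X\in E,\ Y\in F]\le\bigl(\Pr[X\in E]\Pr[Y\in F]\bigr)^{1/(1+\rho)} .
\end{equation}
By Wielandt's inequality~\cite{HJ13}, linear forms in disjoint sets of signals have correlation at most $(\gamma-1)/(\gamma+1)$. So $\Pr[E\cap F]\le p^{1+1/\gamma}$, and we may take $\chi(p)=p^{1/\gamma}$.

For (c), let $\nu$ be $\mu$ conditioned on $E\cap F$. Then $\KL(\nu\|\mu)=\ln(1/\Pr[E\cap F])$, and each of the two marginal divergences is at least $\ln(1/p)$. So we may take $\chi(p)=p^{1/(2c-1)}$.\qed

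\section{Omitted Proofs for the Main Result}\label{app:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Scale so that $\SRev=1$, and let $\varepsilon<1/2$. Then $\Pr[v([n])\ge x]\le n/x$. By part (a), $1\le\Rev\le K$ for some $K=K(n,\chi)$. It suffices to lose $O(\varepsilon K)$ in revenue.

We have $\rest(v)\le\sum_{i<j}\min\{v_i,v_j\}$. Also $\Pr[\min\{v_i,v_j\}>x]\le\chi(1/x)/x$ for $x\ge1$, and this bound is integrable. Hence there is a function $\omega$, depending only on $n$ and $\chi$ and tending to zero, with
\[
\E\bigl[\rest(v)\,\I[v([n])\ge H/n]\bigr]\le\omega(H).
\]
Fix $1=h_0<h_1<\dots<h_J$, where $J=\lceil K/\varepsilon\rceil$, such that $h_{j+1}>n^2h_j/\varepsilon^2$ and $n\,\omega(h_{j+1})\le\varepsilon^2$. Take a mechanism that earns at least $\Rev-\varepsilon$. Its prices may be assumed nonnegative~\cite{HN17}. For some consecutive pair $(h,H)=(h_j,h_{j+1})$, the payments in $(h,H]$ contribute at most $\varepsilon$.

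Call an option \emph{cheap} if its price is at most $h$. Let $\bar x_i$ be the supremum of the probability of item $i$ over cheap options. Let $R_i=\rev(v_i\I[v_i\ge H/n])$, so that $\sum_iR_i\le1$.

\emph{Payments above $H$.} Apply~\eqref{eq:pointwise} with $\alpha=1+\varepsilon$ to the types with favorite $i$ that pay more than $H$. All of them have $v_i\ge H/n$. Here $u(0)=0$ and $u(z)\ge\bar x_iz-h$, so $\mu([0,h/\varepsilon])\ge\bar x_i-\varepsilon$. We split the integral at $\theta=h/\varepsilon$ and sum over $i$. This shows that the payments above $H$ contribute at most
\[
\frac h\varepsilon\cdot\frac nH+\sum_i(1+\varepsilon)(1-\bar x_i+\varepsilon)R_i+\frac2\varepsilon\,\omega(H)
\le\sum_i(1-\bar x_i)R_i+6\varepsilon .
\]

\emph{The new menu.} Let $h'=nh/\varepsilon$, which is less than $H/n$, and let $\delta=\varepsilon^2/(h'+1)$. For each cheap option, multiply the price by $1-\varepsilon$, and then round the price and the probabilities down to multiples of $\delta$. For each $i$ with $\bar x_i\le1-\varepsilon$, choose $p_i\ge H/n$ with $p_i\Pr[v_i\ge p_i]\ge(1-\varepsilon)R_i$, and offer item $i$ alone at price $(1-\varepsilon)(1-\bar x_i)p_i$. This price is at least $h$. The size of the menu is bounded in terms of $n$, $\varepsilon$ and $\chi$.

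Consider a type with $v([n])\le h'$ that used to choose a cheap option $(x,P)$. If she now chooses one of the added options, she pays at least $h\ge P$. If she chooses the rounding of $(x',P')$, then
\[
v\cdot x'-(1-\varepsilon)P'+\delta\ge v\cdot x-\delta h'-(1-\varepsilon)P
\qquad\text{and}\qquad v\cdot x-P\ge v\cdot x'-P' .
\]
Adding these gives $P'\ge P-\varepsilon$. In either case she pays at least $(1-\varepsilon)P-2\varepsilon$. The cheap payments of types with $v([n])>h'$ totaled at most $hn/h'=\varepsilon$.

Finally, consider an added option $i$ and a type with $v_i\ge p_i$, so that $v([n])>h'$. Every other option delivers item $i$ with probability at most $\bar x_i$. So she buys option $i$ unless $v([n]\setminus\{i\})\ge\varepsilon(1-\bar x_i)p_i$. In that case $\rest(v)\ge\varepsilon(1-\bar x_i)p_i$ as well. Option $i$ therefore earns at least $(1-\varepsilon)^2(1-\bar x_i)R_i-\omega(H)/\varepsilon$ from these types. The items with $\bar x_i>1-\varepsilon$ account for at most $\varepsilon$ of $\sum_i(1-\bar x_i)R_i$. The total loss is $O(\varepsilon K)$.
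\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $K$ be the largest integer with $3K2^K\le2^\kappa$, so that $K=\Omega(\kappa)$. The items are $(1,a)$ and $(2,a)$ for $a\in\mathbb{Z}_K$. The buyer has level $k\in[K]$ with probability $2^{-k}$, and otherwise values nothing. At level $k$, draw $a$ uniformly. She wants only $(1,a)$, only $(2,a+k)$, or both, each with probability $1/3$. Each wanted item is worth $2^k$. Summing geometric series gives $\SRev\le8/3$ and $\BRev\le4$.

Offer each pair $\{(1,a),(2,a+k)\}$ at price $2^k$. A buyer who wants a pair gets utility $2^k$ from that pair and less from any other. So $\Rev\ge K/3$.

We check $\chi$-dependence. Every valuation in the support has probability at least $2^{-\kappa}$, so there is nothing to prove for $p<2^{-\kappa}$. For $2^{-\kappa}\le p<1$, neither $E$ nor $F$ contains the zero valuation. A type in $E\cap F$ must then want one item on each side. The type at the same level that wants only the item in $A$ is equally likely and lies in $E\setminus F$. This correspondence is injective, so $\Pr[E\cap F]\le p/2\le p^{1+1/\kappa}$.
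\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
Let $g\sim N(0,\Sigma)$, and let $\bar\Phi$ be the upper tail function of a standard Gaussian.

\paragraph{Upper bound.} We may assume that $\rho\ge1/2$ and $\max\{\SRev,\BRev\}=1$. Put $\eta=(1-\rho)/(1+\rho)$ and $r_i=\rev(v_i)$. If bounded functions $\phi_i$ have normalized Hermite coefficients $a_{i,d}$, then $\operatorname{Cov}(\phi_i(g_i),\phi_j(g_j))=\sum_{d\ge1}(\Sigma_{ij})^da_{i,d}a_{j,d}$~\cite{OD14}.

Consider the matrix with off-diagonal entries $(\Sigma_{ij})^d$ and zero diagonal. For $d=1$ its top eigenvalue is at most $\lambda$. For $d\ge2$ its absolute row sums are at most $\rho^{d-2}\sum_j(\Sigma_{ij})^2\le\lambda\rho^{d-2}$. In both cases the top eigenvalue is at most $4\lambda\rho^d$. Hence
\begin{equation}\label{eq:cov}
\sum_{i\ne j}\operatorname{Cov}\bigl(\phi_i(g_i),\phi_j(g_j)\bigr)\le4\lambda\sum_i\sum_{d\ge1}\rho^da_{i,d}^2 .
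\end{equation}

Fix $t\ge1$. First apply~\eqref{eq:cov} to the indicators of $\{v_i>t\}$, whose probabilities $q_i$ sum to at most $1/t$. The inner sum on the right is at most the probability that two $\rho$-correlated Gaussians both fall in the $i$th event. By~\eqref{eq:hyper}, this is at most $q_i^{1+\eta}$. So two or more values exceed $t$ with probability at most
\[
\tfrac12\bigl(t^{-2}+4\lambda t^{-1-\eta}\bigr)\le3\lambda t^{-1-\eta}.
\]

Next apply~\eqref{eq:cov} to the terms of $S_t=\sum_i\min\{v_i,t\}$. Since $\E[\min\{v_i,t\}^2]\le2r_it$, we get $\operatorname{Var}(S_t)\le10\lambda t$. Since $\BRev\le1$, some median of $S_t$ is at most $2$. The mean is within one standard deviation of any median, so $\E[S_t]\le2+\sqrt{10\lambda t}$ and $\E[S_t^2]\le38\lambda t$.

If at most one value exceeds $t$, then $\rest(v)\le S_t$. For $x\ge1$, take $t=x^{2/(2+\eta)}$ to obtain
\[
\Pr[\rest(v)>x]\le3\lambda t^{-1-\eta}+38\lambda t/x^2\le41\lambda\,x^{-1-\eta/3}.
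\]
This probability is also at most $\min\{1,1/x\}$. Use the latter bound up to $x=(41\lambda)^{3/\eta}$ and the former beyond it. This gives $\Rest\le1+\frac3\eta\bigl(1+\ln(41\lambda)\bigr)$. The bound on $\Gap^*$ follows from Lemma~\ref{lem:decomp}.

\paragraph{Two items.} Write $g_2=\rho g_1+\sqrt{1-\rho^2}\,G$ with $G$ an independent standard Gaussian, and again put $\eta=(1-\rho)/(1+\rho)$. If $g_1\ge z$ and $G\ge z\sqrt\eta$, then $g_2\ge z$. So $\chi_{12}(\bar\Phi(z))\ge\bar\Phi(z\sqrt\eta)$. If $\bar\Phi(z)\ge e^{-1/\eta}$, then $z\le\sqrt{2/\eta}$. Hence $\kappa_{12}\ge\bar\Phi(\sqrt2)/\eta$, and Theorem~\ref{thm:copula} gives the lower bound.

\paragraph{Equal correlations.} Write $g_i=(Z+G_i)/\sqrt2$ with independent standard Gaussians $Z,G_1,\dots,G_n$. Take $n$ large, and let $s$ be the largest integer with $4s^2e^{s^2}\le n$, so that $s^2=\Theta(\log n)$. Put $L_\sigma(z)=e^{\sigma z-\sigma^2/2}$, and define the increasing function of $g_i$
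\[
v_i=\sum_{\sigma=1}^s\sigma L_{\sqrt2\sigma}(g_i)=\sum_{\sigma=1}^s\sigma L_\sigma(Z)L_\sigma(G_i).
\]
For $c\in\{1,\sqrt2\}$ and $z\ge0$,
\[
\sum_{\sigma\ge1}\sigma L_{c\sigma}(z)=e^{z^2/2}\sum_{\sigma\ge1}\sigma e^{-(c\sigma-z)^2/2}=O\bigl((1+z)e^{z^2/2}\bigr).
\]
The left side is increasing in $z$. So for all real $z$ it is at most $K/\bar\Phi(z)$, where $K$ is an absolute constant. Since $\rev(1/\bar\Phi(g_i))=1$, we get $\SRev\le Kn$.

Let $Y_\sigma=\frac1n\sum_iL_\sigma(G_i)$. It has mean $1$ and variance at most $e^{s^2}/n\le1/(4s^2)$, so $\E[\max_\sigma Y_\sigma]\le2$. Now $\sum_iv_i\le Kn\max_\sigma Y_\sigma/\bar\Phi(Z)$, and $Z$ is independent of the $Y_\sigma$. Hence $\BRev\le2Kn$.

Finally, $\E[\max_iL_\sigma(G_i)]\le(ne^{s^2})^{1/2}\le n/2$ for each $\sigma\le s$. Therefore $\Rest\ge\frac n2\sum_{\sigma\le s}\sigma\ge ns^2/4$, and Theorem~\ref{thm:formula} gives $\Gap^*(C)=\Omega(\log n)$.\qed

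\end{document}
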